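\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{Heat flow from polygons via the skew product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg, Gilkey and Gittins determined, up to an exponentially small error, the small-time heat content of a polygon whose edges are either held at temperature $0$ or open to the surrounding plane. We give a short proof of their theorem. The form of the expansion and the error bound follow from locality and scaling. The three kinds of vertex coefficient all come from one formula, valid for every angle, which reduces them to heat flow on a circle.

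\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 35K05, 35K20, 60J65.
\end{abstract}

\section{Introduction}

Let $D\subset\R^2$ be a polygon of area $|D|$. By this we mean a bounded open set whose boundary consists of finitely many edges which meet only at their endpoints, such that each vertex belongs to exactly two edges and carries one interior angle in $(0,2\pi)$. We do not assume that $D$ is connected or simply connected. Each edge is marked as either \emph{Dirichlet} or \emph{open}. Write $\partial D_-$ for the union of the closed Dirichlet edges, $\partial D_+=\partial D-\partial D_-$, and $L(\partial D_\pm)$ for the lengths of these sets. Let $u$ solve
\[
\frac{\partial u}{\partial t}=\Delta u\ \text{ in }\R^2-\partial D_-,\qquad u=0\ \text{ on }\partial D_-,\qquad u(\cdot\,;0)={\bf 1}_D .
\]
In terms of Brownian motion $(B,\PP_x)$ with generator $\Delta$, the temperature $u$ and the heat content of $D$ are
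\[
u(x;t)=\PP_x\big(B[0,t]\cap\partial D_-=\emptyset,\ B(t)\in D\big),\qquad
G_{D,\partial D_-}(t)=\int_Ddx\,u(x;t).
\]

As $t\downarrow0$, each vertex contributes a multiple of $t$ to the heat content. For an angle $\gamma$ between two Dirichlet edges, van den Berg and Srisatkunarajah \cite{BS} found the coefficient
\[
c(\gamma)=\int_0^\infty d\theta\,\frac{4\sinh((\pi-\gamma)\theta)}{\sinh(\pi\theta)\cosh(\gamma\theta)}.
\]
For an angle $\beta$ between two open edges, van den Berg and Gittins \cite{BG} found
\[
b(\beta)=\frac1\pi+\Big(1-\frac\beta\pi\Big)\cot\beta\quad(\beta\ne\pi),\qquad b(\pi)=0.
\]
For an angle $\alpha$ between edges of different types, van den Berg, Gilkey and Gittins \cite{BGG} found
\[
a(\alpha)=-\frac34+\frac14\int_0^\infty d\theta\,
\frac{4\sinh^2((\pi-\frac\alpha2)\theta)-\sinh^2((\pi-\alpha)\theta)}{\sinh^2(\pi\theta/2)\cosh(\pi\theta)}.
\]
Let $\mathcal C,\mathcal B,\mathcal A$ list the interior angles of $D$ of these three kinds. Our aim is a simpler proof of the main theorem of \cite{BGG}.

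\begin{theorem}[\cite{BGG}]\label{T1}
For some $g_D>0$ which depends only on $D$, we have, as $t\downarrow0$,
\begin{align*}
G_{D,\partial D_-}(t)={}&|D|-\frac{2L(\partial D_-)+L(\partial D_+)}{\pi^{1/2}}\,t^{1/2}\\
&+\Big(\sum_{\gamma\in\mathcal C}c(\gamma)+\sum_{\beta\in\mathcal B}b(\beta)+\sum_{\alpha\in\mathcal A}a(\alpha)\Big)t+O(e^{-g_D/t}).
\end{align*}
\end{theorem}

In \cite{BGG} the polygon is cut into sectors, rectangles, cusps and an interior part. The results for two kinds of sector are taken from \cite{BS,BG}. For the third, the Green's function of the slit plane is written as a Kontorovich--Lebedev transform and integrated over the sector. The Laplace transform is then inverted term by term, and the remainder is estimated in seven cases according to the value of $\alpha$. Farrington and Gittins \cite{FG} use the same kind of partition for reflecting edges. For recent applications of such expansions to inverse problems, see \cite{EGW}.

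We shall instead subtract the edge terms before integrating. What is left can be integrated over the whole plane for an infinite wedge, so that no cusps appear and no transform has to be inverted.

Let $P$ be a polygon, an infinite wedge or a half-plane, with marked edges. We also allow $P=\R^2$ and $P=\emptyset$, which have no edges. The heat lost at $x$ is
\[
f_P(x;t)={\bf 1}_P(x)\Big(1-\PP_x\big(B[0,t]\cap\partial P_-=\emptyset,\ B(t)\in P\big)\Big).
\]
Let $p(w;t)=(4\pi t)^{-1/2}e^{-w^2/(4t)}$. For an edge $\sigma$ with inward unit normal $\nu_\sigma$, put $k_\sigma=2$ if $\sigma$ is Dirichlet, and $k_\sigma=1$ if $\sigma$ is open. For $y$ in the relative interior of $\sigma$ and $\rho>0$, let
\begin{equation}\label{edge}
f_\sigma(y+\rho\nu_\sigma;t)=k_\sigma\int_\rho^\infty dw\,p(w;t)\le e^{-\rho^2/(4t)},
\end{equation}
and let $f_\sigma=0$ at all other points of $\R^2$. Note that $f_\sigma$ need not vanish outside $P$. Finally, define
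\[
E_P=\sum_{\sigma}f_\sigma-f_P,
\]
where the sum is over the edges of $P$. Then $E_P=0$ for $P=\R^2$, for $P=\emptyset$ and, by the reflection principle, for a half-plane whose single edge is of either type.

\begin{theorem}\label{T2}
Let $W=\{re^{i\phi}:r>0,\ 0<\phi<\omega\}$, where $0<\omega<2\pi$. For every $t>0$ the function $E_W(\cdot\,;t)$ is integrable, and
\[
\int_{\R^2}dx\,E_W(x;t)=\kappa\,t,\qquad
\kappa=\begin{cases}
c(\omega)&\text{if both edges are Dirichlet},\\
b(\omega)&\text{if both edges are open},\\
a(\omega)&\text{if there is one edge of each type}.
\end{cases}
\]
\end{theorem}

This identity has no remainder, and the factor $t$ comes from scaling. To find $\kappa$ we use the fact that the argument of $B$ is a one-dimensional Brownian motion run with an independent clock. Integration over the starting radius leaves only one moment of the inverse clock to be computed, and it is the same for all wedges. The outcome is formula \eqref{master}.

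The tools are classical. Lemma \ref{L1} is a form of Kac's principle of not feeling the boundary \cite{K}, on which \cite{BS,BG,BGG} also rely. Renormalised integrals over a model region are familiar from the heat trace; see for example \cite{MR}. The moment in Lemma \ref{L3} appears in Comtet, Monthus and Yor \cite{CMY}, and we prove it by way of Bougerol's identity \cite{B}. That identity was combined with the skew product by Vakeroudis \cite{V} and by Vakeroudis and Yor \cite{VY} to study exit times from cones. Our contribution is the reduction of the vertex coefficients to this moment. No result of \cite{BS,BG,BGG} is used.

Section \ref{S2} deduces Theorem \ref{T1} from Theorem \ref{T2}. Section \ref{S3} collects the one-dimensional facts that we need, and Section \ref{S4} proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}\label{S2}

We say that $P$ and $P'$ \emph{agree} in an open disc if they have the same points, vertices and marked edges there. Below, $n$ is an upper bound for the number of edges of each set under consideration.

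\begin{lemma}\label{L1}
If $P$ and $P'$ agree in the disc with centre $x$ and radius $\rho$, then
\[
|E_P(x;t)-E_{P'}(x;t)|\le(n+4)e^{-\rho^2/(8t)}.
\]
\end{lemma}

\begin{proof}
The events which define $f_P(x;t)$ and $f_{P'}(x;t)$ coincide on paths that stay in the disc up to time $t$. On any other path, one of the two coordinates moves by at least $\rho/\sqrt2$. By the reflection principle this has probability at most $4e^{-\rho^2/(8t)}$.

A non-zero term $f_\sigma(x;t)$ comes from a representation $x=y+\rho'\nu_\sigma$ with $y\in\sigma$. The terms with $\rho'<\rho$ are the same for $P$ and $P'$. For either set, the sum of the other terms lies in $[0,ne^{-\rho^2/(4t)}]$ by \eqref{edge}.
\end{proof}

\begin{lemma}\label{L2}
Let $P$ be a polygon or a wedge, with vertex set $\V$. There is $\eta\in(0,1]$, independent of the marking, such that
\[
|E_P(x;t)|\le(n+4)e^{-\eta^2d(x,\V)^2/(8t)},\qquad x\in\R^2-\V,\ t>0.
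\]
\end{lemma}

\begin{proof}
For sufficiently small $\eta\in(0,1]$, any two distinct edges satisfy
\[
d(x,\sigma)+d(x,\sigma')\ge2\eta\,d(x,\V),\qquad x\in\R^2.
\]
Indeed, edges with a common vertex $v$ lie on distinct rays from $v$, and by homogeneity the sum of the distances to these rays is at least a positive multiple of $|x-v|$. For disjoint edges, the left-hand side divided by $1+d(x,\V)$ is positive and continuous, and tends to $2$ at infinity.

Hence the open disc with centre $x$ and radius $\eta\,d(x,\V)$ contains no vertex and meets at most one edge. In this disc $P$ agrees with a half-plane, with $\R^2$ or with $\emptyset$. Since $E$ vanishes for these sets, Lemma \ref{L1} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{edge}, the integral of $f_\sigma$ over $\R^2$ is $k_\sigma L(\sigma)\int_0^\infty dw\,w\,p(w;t)=k_\sigma L(\sigma)(t/\pi)^{1/2}$. As $G_{D,\partial D_-}=|D|-\int f_D$, we have the identity
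\begin{equation}\label{exact}
G_{D,\partial D_-}(t)=|D|-\frac{2L(\partial D_-)+L(\partial D_+)}{\pi^{1/2}}\,t^{1/2}+\int_{\R^2}dx\,E_D(x;t).
\end{equation}
Choose $R>0$ such that the discs of radius $2R$ about the vertices are disjoint, and such that $D$ agrees with a wedge $W_v$ in the disc about $v$. Let $U_v$ be the disc with centre $v$ and radius $R$. Then
\[
\int_{\R^2}E_D-\sum_v\int_{\R^2}E_{W_v}
=\sum_v\int_{U_v}(E_D-E_{W_v})+\int_{\R^2-\bigcup_vU_v}E_D-\sum_v\int_{\R^2-U_v}E_{W_v}.
\]
The first term on the right is $O(e^{-R^2/(8t)})$ by Lemma \ref{L1}. Let $\eta$ be the least of the constants in Lemma \ref{L2} for $D$ and the $W_v$. The other two terms are bounded by a constant times
\[
\int_R^\infty dr\,r\,e^{-\eta^2r^2/(8t)}=\frac{4t}{\eta^2}\,e^{-\eta^2R^2/(8t)}.
\]
Now \eqref{exact} and Theorem \ref{T2} give the result, with $g_D=\eta^2R^2/8$.
\end{proof}

\section{Technical preliminaries}\label{S3}

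Let $X$ and $Y$ be independent one-dimensional Brownian motions, started at $0$, with transition density $p$. Put
\[
A(\tau)=\int_0^\tau ds\,e^{2X(s)}.
\]
The skew-product representation \cite[Chapter V, \S2]{RY} states that $A(\infty)=\infty$ almost surely, and that for $r>0$ and $\phi\in\R$ the process $B$ defined by
\begin{equation}\label{skew}
B\big(r^2A(\tau)\big)=r\,e^{X(\tau)+i(\phi+Y(\tau))},\qquad\tau\ge0,
\end{equation}
is a planar Brownian motion started at $re^{i\phi}$. This is the conformal invariance of Brownian motion, applied to the exponential map.

The next lemma is the driftless case of formula (100) in the arXiv version of \cite{CMY}. We include a proof.

\begin{lemma}\label{L3}
For $\tau>0$,
\[
N(\tau):=\EE\,\frac1{2A(\tau)}=\int_0^\infty d\theta\,\theta\coth(\pi\theta/2)\,e^{-\tau\theta^2}.
\]
\end{lemma}

\begin{proof}
For $r>0$ let $h(r,\tau)=\int_\R dw\,e^{ir\sinh w}p(w;\tau)$. Then $|h|\le1$, and $h\to1$ as $\tau\downarrow0$, locally uniformly in $r$. Since
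\[
\partial_w^2\,e^{ir\sinh w}=\big((r\partial_r)^2-r^2\big)e^{ir\sinh w},
\]
two integrations by parts give $\partial_\tau h=(r\partial_r)^2h-r^2h$. By It\^o's formula, $e^{-r^2A(s)}h(re^{X(s)},\tau-s)$ is a bounded martingale for $0\le s<\tau$. Letting $s\uparrow\tau$ gives $\EE\,e^{-r^2A(\tau)}=h(r,\tau)$, which is Bougerol's identity.

In the strip $0\le\operatorname{Im}w\le\pi/2$ we have $|e^{ir\sinh w}|\le1$, and $p$ has Gaussian decay. We may therefore move the contour to the top of the strip:
\[
\EE\,e^{-r^2A(\tau)}=\int_\R dw\,e^{-r\cosh w}\,p(w+i\pi/2;\tau).
\]
Multiplying by $r$ and integrating over $r>0$, we obtain
\[
N(\tau)=\int_\R dw\,\frac{p(w+i\pi/2;\tau)}{\cosh^2w}.
\]
Now use the standard Fourier integrals
\[
p(w+i\pi/2;\tau)=\frac1{2\pi}\int_\R d\theta\,e^{-\tau\theta^2+\pi\theta/2-i\theta w},\qquad
\int_\R dw\,\frac{e^{-i\theta w}}{\cosh^2w}=\frac{\pi\theta}{\sinh(\pi\theta/2)},
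\]
the second of which follows by shifting the contour by $i\pi$ across the pole at $i\pi/2$. All the integrals converge absolutely, and we find
\[
N(\tau)=\int_\R d\theta\,\frac{\theta\,e^{\pi\theta/2}}{2\sinh(\pi\theta/2)}\,e^{-\tau\theta^2}.
\]
Adding the contributions of $\theta$ and $-\theta$ completes the proof.
\end{proof}

We also need the heat kernel of the circle $\R/2\lambda\Z$,
\begin{equation}\label{circle}
q_\lambda(\phi;\tau)=\sum_{j\in\Z}p(\phi+2j\lambda;\tau)=\frac1{2\lambda}\sum_{j\in\Z}e^{-\pi^2j^2\tau/\lambda^2+i\pi j\phi/\lambda}.
\end{equation}
For $\theta>0$ we have $\theta\int_0^\infty d\tau\,e^{-\tau\theta^2}p(\phi;\tau)=\frac12e^{-\theta|\phi|}$. Summing two geometric series gives
\begin{equation}\label{laplace}
\theta\int_0^\infty d\tau\,e^{-\tau\theta^2}q_\lambda(\phi;\tau)=\frac{\cosh((\lambda-\phi)\theta)}{2\sinh(\lambda\theta)},\qquad0\le\phi\le2\lambda.
\end{equation}
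Let $F$ be a real step function on this circle, with jumps $\epsilon_j$ at the points $\phi_j$, and put $I_F(\tau)=\iint d\phi\,d\psi\,F(\phi)F(\psi)\,q_\lambda(\phi-\psi;\tau)$. The operators $-\partial_\tau$ and $\partial_\phi\partial_\psi$ have the same effect on $q_\lambda(\phi-\psi;\tau)$. So one integration by parts in each variable gives
\begin{equation}\label{jumps}
-I_F'(\tau)=\sum_{j,l}\epsilon_j\epsilon_l\,q_\lambda(\phi_j-\phi_l;\tau).
\end{equation}

\section{Proof of Theorem \ref{T2}}\label{S4}

Integrability follows from Lemma \ref{L2}. Brownian scaling gives $E_W(x;t)=E_W(t^{-1/2}x;1)$, so it remains to compute $\kappa=\int_{\R^2}dx\,E_W(x;1)$. Let $k$ be the sum of $k_\sigma$ over the two edges. Thus $k=4,2,3$ in the Dirichlet, open and mixed cases respectively. In the mixed case we may assume that the Dirichlet edge is $\phi=0$.

\medskip\noindent{\it Reduction to the circle.}
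Start the process $e^{i(\phi+Y)}$ at an angle $\phi\in(0,\omega)$. Consider the probability that it has met a Dirichlet edge of $W$ by time $\tau$, or lies outside $W$ at time $\tau$. Let $\ell_W(\tau)$ be the integral of this probability over $\phi\in(0,\omega)$. Define $T_r$ by $r^2A(T_r)=1$. This random time does not depend on $\phi$ and is independent of $Y$. Hence \eqref{skew} gives
\[
\int_0^{2\pi}d\phi\,f_W(re^{i\phi};1)=\EE\,\ell_W(T_r).
\]
This applies in particular to the wedge $\Pi$ with angle $\pi$ and two Dirichlet edges. For an edge $\sigma$ of $W$, the function $f_\sigma$ is, up to a rotation, $k_\sigma/2$ times the restriction of $f_\Pi$ to one of the two quadrants of $\Pi$. By symmetry its angular integral is $\frac14k_\sigma\EE\,\ell_\Pi(T_r)$. Therefore
\begin{equation}\label{polar}
\kappa=\int_0^\infty dr\,r\,\EE\,m(T_r),\qquad m=\frac k4\,\ell_\Pi-\ell_W.
\end{equation}

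If $k=2$, then $\ell_W=\omega-I_F$, with $\lambda=\pi$ and $F={\bf 1}_{(0,\omega)}$. Otherwise $\phi+Y$ is killed on leaving $(0,\lambda)$, where $\lambda=\omega$ if $k=4$, and $\lambda=2\pi$ if $k=3$. The killed process has transition density $q_\lambda(\phi-\psi;\tau)-q_\lambda(\phi+\psi;\tau)$. So in these cases $\ell_W=\omega-\frac12I_F$, with $F={\bf 1}_{(0,\omega)}-{\bf 1}_{(-\omega,0)}$. By \eqref{jumps},
\begin{equation}\label{rates}
\ell_W'(\tau)=\begin{cases}
4q_\omega(0;\tau)-4q_\omega(\omega;\tau),&k=4,\\
2q_\pi(0;\tau)-2q_\pi(\omega;\tau),&k=2,\\
3q_{2\pi}(0;\tau)-4q_{2\pi}(\omega;\tau)+q_{2\pi}(2\omega;\tau),&k=3.
\end{cases}
\end{equation}

\medskip\noindent{\it Integration over the radius.}
Since $0<\omega<2\pi$, the first series in \eqref{circle} shows that $\ell_W'(\tau)=k\,p(0;\tau)+O(e^{-\delta/\tau})$ as $\tau\downarrow0$, for some $\delta>0$. The leading terms cancel in $m'$, which is therefore exponentially small as $\tau\downarrow0$. The coefficients in each line of \eqref{rates} add up to $0$. So, by the second series in \eqref{circle}, $m'$ also decays exponentially as $\tau\to\infty$. Lemma \ref{L3} and the inequality $\coth z\le1+1/z$ give $N(\tau)\le(2\tau)^{-1}+(\pi\tau)^{-1/2}$. Thus $\int_0^\infty d\tau\,|m'(\tau)|N(\tau)<\infty$, which justifies both uses of Fubini's theorem below.

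As $m(0+)=0$, we have $\EE\,m(T_r)=\int_0^\infty d\tau\,m'(\tau)\,\PP(T_r>\tau)$. Moreover,
\[
\int_0^\infty dr\,r\,\PP(T_r>\tau)=\int_0^\infty dr\,r\,\PP\big(r^2A(\tau)<1\big)=N(\tau).
\]
So \eqref{polar} becomes $\kappa=\int_0^\infty d\tau\,m'(\tau)N(\tau)$. Put
\[
\Lambda_W(\theta)=\theta\int_0^\infty d\tau\,e^{-\tau\theta^2}\ell_W'(\tau),
\]
which can be read off from \eqref{laplace} and \eqref{rates}. In particular $\Lambda_\Pi(\theta)=2\tanh(\pi\theta/2)$. Inserting Lemma \ref{L3}, we arrive at
\begin{equation}\label{master}
\kappa=\int_0^\infty d\theta\,\Big(\frac k2-\Lambda_W(\theta)\coth(\pi\theta/2)\Big).
\end{equation}

\medskip\noindent{\it Two Dirichlet edges.}
Here $\Lambda_W(\theta)=2\tanh(\omega\theta/2)$, and the integrand in \eqref{master} is
\[
\frac{2\sinh((\pi-\omega)\theta/2)}{\sinh(\pi\theta/2)\cosh(\omega\theta/2)}.
\]
Replacing $\theta$ by $2\theta$ gives $\kappa=c(\omega)$.

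\medskip\noindent{\it Two open edges.}
With $z=\pi-\omega$ we have $\Lambda_W(\theta)=(\cosh(\pi\theta)-\cosh(z\theta))/\sinh(\pi\theta)$. Using $(\cosh(\pi\theta)-1)^{-1}=2\sum_{j\ge1}je^{-j\pi\theta}$ and monotone convergence, we obtain
\[
\kappa=\int_0^\infty d\theta\,\frac{\cosh(z\theta)-1}{\cosh(\pi\theta)-1}=\frac1\pi\sum_{j\ge1}\frac{2z^2}{j^2\pi^2-z^2}.
\]
This is $0$ if $z=0$. Otherwise it equals $(1-z\cot z)/\pi$, by the partial fraction expansion of the cotangent. In both cases $\kappa=b(\omega)$.

\medskip\noindent{\it One edge of each type.}
Using $\cosh(2y)=1+2\sinh^2y$, we have
\[
\Lambda_W(\theta)=\frac{3\sinh^2(\pi\theta)-4\sinh^2((\pi-\frac\omega2)\theta)+\sinh^2((\pi-\omega)\theta)}{\sinh(2\pi\theta)}.
\]
Since
\[
\frac{\coth(\pi\theta/2)}{\sinh(2\pi\theta)}=\frac1{4\sinh^2(\pi\theta/2)\cosh(\pi\theta)},\qquad
\frac{\sinh^2(\pi\theta)}{4\sinh^2(\pi\theta/2)}=\frac{1+\cosh(\pi\theta)}2,
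\]
the integrand in \eqref{master} is
\[
-\frac3{2\cosh(\pi\theta)}+\frac{4\sinh^2((\pi-\frac\omega2)\theta)-\sinh^2((\pi-\omega)\theta)}{4\sinh^2(\pi\theta/2)\cosh(\pi\theta)}.
\]
The first term has integral $-\frac34$, so $\kappa=a(\omega)$. This proves Theorem \ref{T2}.\hfill$\square$

\end{document}
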